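\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Derivation of the SKT system for large data]{Derivation of the Multi-Species Shigesada-Kawasaki-Teramoto System from an Individual-Based Model.\\ Large Data and the Logarithmic Threshold}
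\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Shigesada-Kawasaki-Teramoto cross-diffusion system from the individual-based model of Fontbona and M\'el\'eard, on every time interval on which the limit has a smooth solution. The dimension, the number of species, the coefficients, the size of the data and the smooth interaction kernels are arbitrary, and no entropy is used. First we show that the non-local system converges to the local one with a rate, by treating it as a perturbation of the local solution. Then we apply the same perturbation argument to the empirical measure, in a Besov-Morrey norm adapted to the noise. This gives convergence as soon as the population size $N$ and the interaction radius $\eps$ satisfy $N\eps^d\geq C\log N$. Both results hold for general nonlinear rates under a spectral condition. Finally, we show that in this class the logarithm cannot be removed: there is a model for which the law of large numbers is false when $1\leq N\eps^d\leq c\log N$.
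\end{abstract}

\maketitle

\section{Introduction}

Animals which compete for a habitat tend to leave crowded places. Shigesada, Kawasaki and Teramoto \cite{SKT} described this behavior by letting every individual diffuse at a rate which depends on the densities of all species at its position. For $n$ species with densities $u=(u_1,\dots,u_n)$ on $\Omega=\R^d$ or $\Omega=\T^d=\R^d/\Z^d$, this leads to
\begin{align}\label{local}
\begin{cases}
\partial_t u_i=\Delta\big(a_i(u)u_i\big)+\nabla\cdot(u_i\nabla U_i)+r_i(u)u_i,\qquad i=1,\dots,n,\\
u(0,x)=u_0(x),\qquad x\in\Omega,\ t>0.
\end{cases}
\end{align}
Here $a_i$ is the motility, $U_i$ is an environmental potential, and $r_i=b_i-c_i$ is the difference of a birth rate and a death rate. The SKT system is the case
\begin{align}\label{skt}
a_i(v)=a_{i0}+\sum_{j=1}^n a_{ij}v_j,\qquad b_i(v)=b_{i0},\qquad c_i(v)=c_{i0}+\sum_{j=1}^n c_{ij}v_j,
\end{align}
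where $a_{i0}>0$ and the other coefficients are non-negative.

We derive \eqref{local} from the following individual-based model, which is of the type introduced by Fontbona and M\'el\'eard \cite{FM}. Let $I_i(t)$ be the set of individuals of species $i$ alive at time $t$, let $X^\alpha_t\in\Omega$ be their positions, and set
\begin{align*}
\mu_i(t):=\frac1N\sum_{\alpha\in I_i(t)}\delta_{X_t^\alpha},\qquad
\cV_i\mu:=(V_{ij}^\eps*\mu_j)_{j=1}^n,\qquad \cW_i\mu:=(W_{ij}^\eps*\mu_j)_{j=1}^n .
\end{align*}
The $V_{ij}$ and $W_{ij}$ are given kernels, $V^\eps(x):=\eps^{-d}V(x/\eps)$, and $0<\eps\leq\frac12$. Functions and measures on $\T^d$ are extended periodically, and convolutions are taken on $\R^d$. With independent Brownian motions $B^\alpha$, an individual $\alpha\in I_i(t)$ obeys
\begin{align}\label{ibm}
\begin{cases}
dX^\alpha_t=-\nabla U_i(X^\alpha_t)\,dt+\sqrt{2a_i\big(\cV_i\mu(t,X^\alpha_t)\big)}\,dB^\alpha_t,\\
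\text{birth of an individual of species $i$ at $X_t^\alpha$ with rate } b_i\big(\cW_i\mu(t,X^\alpha_t)\big),\\
\text{death with rate } c_i\big(\cW_i\mu(t,X^\alpha_t)\big).
\end{cases}
\end{align}
At time $0$ the species are independent. Species $i$ is either a Poisson point process with intensity $Nu_{0,i}$ or, if $N\|u_{0,i}\|_{L^1}$ is an integer, a sample of that many independent points with density proportional to $u_{0,i}$. For fixed $\eps$, the limit $N\to\infty$ leads to the intermediate non-local problem
\begin{align}\label{nonlocal}
\begin{cases}
\partial_t u^\eps_i=\Delta\big(a_i(\cV_iu^\eps)u^\eps_i\big)+\nabla\cdot(u^\eps_i\nabla U_i)+r_i(\cW_iu^\eps)u^\eps_i,\\
u^\eps(0,x)=u_0(x),\qquad x\in\Omega,\ t>0.
\end{cases}
\end{align}

This large population limit is the subject of \cite{FM}, where it was asked whether the local system is recovered when the kernels shrink to Dirac masses. Moussa \cite{Moussa} gave a positive answer for triangular systems. Dietert and Moussa \cite{DM} observed that the entropy of the local system survives when the kernels of two species are mirror images of each other. They obtained convergence to global weak solutions by compactness, in particular for the two-species SKT system. For $n\geq3$, however, the known entropies require relations between the $a_{ij}$, such as detailed balance or weak cross-diffusion \cite{CDJ}.

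Simultaneous limits $N\to\infty$, $\eps\to0$ go back to Oelschl\"ager \cite{Oe85,Oe89}, and to Jourdain and M\'el\'eard \cite{JM} for interaction in the diffusion coefficient. The closest work to ours is that of Chen, Daus, Holzinger and J\"ungel \cite{CDHJ}. They derived \eqref{local} without births and deaths, for small data or a small nonlinearity, and for $\eps^{-2(d+1)}\leq\delta\log N$. Huber \cite{Huber} recently obtained the Gaussian fluctuations under restrictions of the same two kinds. A comparison with the non-local system for $\eps=N^{-\beta}$ and some $\beta>0$ is given in \cite{LCZ}; see also the relative entropy estimates in \cite{LYZ}. Random walks of two species on a one-dimensional lattice are treated in \cite{BMM}, under a smallness condition, and in \cite{BBM}. For a different model, a single species with a gradient flow structure and a convex energy, Kim and Park \cite{KP} have just reached the whole moderate regime $N\eps^d\to\infty$. To our knowledge, neither \eqref{nonlocal} nor \eqref{ibm} was known to converge to the SKT system for general coefficients and large data. We prove both statements.

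The following assumptions are used throughout.
\begin{itemize}
\item[(A1)] $a_i,b_i,c_i\in C^\infty(\R^n)$ and $\nabla U_i\in C_b^\infty(\Omega)$. On $[0,\infty)^n$ we have $a_i>0$ and $b_i,c_i\geq0$, and $b_i$ is bounded there.
\item[(A2)] $V_{ij}$ and $W_{ij}$ are probability densities in the Schwartz class. We put $q=2$ if all their first moments vanish, and $q=1$ otherwise.
\item[(A3)] Problem \eqref{local} has a non-negative solution $u\in C_b^\infty([0,T]\times\Omega)$. If $\Omega=\R^d$, then $(1+|x|)u_0\in L^1$.
\item[(A4)] For every $v$ in the closure of the range of $u$ and every $\zeta\in\R^d$, all eigenvalues of the matrix
\begin{align*}
M_{ij}(v,\zeta):=a_i(v)\delta_{ij}+v_i\,\partial_ja_i(v)\,\widehat V_{ij}(\zeta),\qquad \widehat V(\zeta):=\int_{\R^d}e^{-\mathrm{i}x\cdot\zeta}V(x)\,dx,
\end{align*}
have positive real part.
\end{itemize}
\emph{For the SKT rates \eqref{skt}, assumption {\rm(A4)} holds for all coefficients and all kernels}; see Lemma \ref{lem_skt}. At $\zeta=0$ it is the normal ellipticity on which Amann's local existence theory \cite{Amann} rests. We do not study the life span of $u$, and $T$ is any time for which (A3) holds. The process \eqref{ibm} is well defined, since between jumps the coefficients are bounded and Lipschitz, and the population is dominated by a Yule process.

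We begin with the limit $\eps\to0$ on the level of the equations.

\begin{theorem}\label{thm_nonlocal}
Let {\rm(A1)--(A4)} hold. Then \eqref{nonlocal} has a unique non-negative solution $u^\eps$ which is bounded in $L^1(\Omega)$ and belongs to $C([0,T];C_b^m(\Omega))$ for all $m$. It satisfies
\begin{align*}
\sup_{t\leq T}\|u^\eps(t)-u(t)\|_{C^m_b(\Omega)}\leq C_m\eps^q\qquad\text{for every } m\geq0,
\end{align*}
where $C_m$ does not depend on $\eps$.
\end{theorem}

The strategy is taken from Chen, Gvozdik and Li \cite[Theorem 2]{CGL}, who used it for a Keller-Segel equation. One writes the equation for the difference between the non-local solution and the smooth local one, and one controls its principal part with the help of a commutator estimate. The difference is small because $\eps$ is small, so the data may be large. In \cite{CGL} the principal part has a sign in $H^s$, which comes from writing the kernel as a convolution square. No such sign is available here. We replace it by freezing the coefficients on each dyadic frequency block, which only requires (A4). A condition of this kind is needed for stability. Indeed, if $u$ is constant, $U_i=r_i=0$, and some $M(u,\zeta)$ has an eigenvalue with negative real part, then the linearization of \eqref{nonlocal} has Fourier modes which grow like $e^{ct/\eps^2}$.

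Our main result is the convergence of the individual-based model.

\begin{theorem}\label{thm_ibm}
Let {\rm(A1)--(A4)} hold. There are $\eps_0>0$ and $C^*\geq2$ with the following property. If
\begin{align}\label{regime}
\eps\leq\eps_0,\qquad L\geq\log(1/\eps),\qquad N\eps^d\geq C^*L,
\end{align}
then with probability at least $1-e^{-L}$ we have, for every Schwartz function $V$ and every unit cube $Q$,
\begin{align}
\sup_{t\leq T}\|V^\eps*(\mu(t)-u(t))\|_{L^\infty(\Omega)}&\leq C_V\bigg(\eps^q+\sqrt{\frac{L}{N\eps^d}}\bigg),\label{rate_sup}\\
\sup_{t\leq T}\|V^\eps*(\mu(t)-u(t))\|_{L^2(Q)}&\leq C_V\bigg(\eps^q+\sqrt{\frac{1+\sqrt\eps L}{N\eps^d}}\bigg).\label{rate_L2}
\end{align}
The constant $C_V$ does not depend on $N$, $\eps$, $L$ or $Q$. In particular, if $\eps\to0$, $N\to\infty$ and $N\eps^d\geq C^*\log N$, then $\sup_{t\leq T}|\langle\mu(t)-u(t),\phi\rangle|\to0$ in probability for every $\phi\in C_c^\infty(\Omega)$.
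\end{theorem}

The theorem covers $\eps=N^{-\beta}$ for every $0<\beta<1/d$. For $L=\log(1/\eps)$ the stochastic error in \eqref{rate_L2} is of order $(N\eps^d)^{-1/2}$, which is the sampling error already present at $t=0$. Propagation of chaos for the trajectories follows; see Corollary \ref{cor_chaos}.

For the proof we apply the perturbation argument to the measure $\mu-u^\eps$ itself, and the main difficulty is the choice of the norm. It must control $V^\eps*(\mu-u^\eps)$ in $L^\infty$, because (A4) carries information only near the range of $u$. But maximal regularity fails in $L^\infty$ by a factor $\log(1/\eps)$, and \eqref{regime} leaves no room for such a loss. Our norm records that the largest fluctuations occur only in a sparse set of cells of size $\eps$. With this norm, the linear, the nonlinear and the stochastic estimate all hold without loss.

In view of \cite{KP}, one might expect $N\eps^d\to\infty$ to be sufficient. Under (A1)--(A4) it is not.

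\begin{theorem}\label{thm_sharp}
Let $d\geq1$, $\Omega=\T^d$ and $n=2$. There are rates and kernels for which {\rm(A1)--(A4)} hold with $U_i=0$ and $u\equiv(1,1)$, and there is $c_*>0$, such that the following holds. Start \eqref{ibm} from $N$ independent uniform points of each species. If $N\to\infty$ and $1\leq N\eps^d\leq c_*\log N$, then for every $T>0$
\begin{align*}
\limsup_{N\to\infty}\EE\,\langle\mu_2(T),1\rangle<1=\int_{\T^d}u_2(T,x)\,dx .
\end{align*}
\end{theorem}

In this example $\langle\mu_2(T),1\rangle\leq1$, so even the total mass fails to converge in probability. Hence $N\eps^d\asymp\log N$ is the exact order of the threshold for the class (A1)--(A4). The mechanism is nucleation: the constant state is linearly stable, but a striped pattern on the scale $\eps$ has lower free energy. The motility in the example is exponential. We do not know whether the logarithm is needed for the affine rates \eqref{skt}.

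Below, $C$ and $c$ are positive constants which may vary between lines. They never depend on $N$, $\eps$, $L$ or a frequency index. We abbreviate $\lambda:=N\eps^d$.

Section \ref{sec_nonlocal} contains the linear theory and the proof of Theorem \ref{thm_nonlocal}. In Section \ref{sec_ibm} we construct the norm and prove Theorem \ref{thm_ibm}. The example of Theorem \ref{thm_sharp} is analyzed in Section \ref{sec_sharp}.

\section{Well-posedness of \eqref{nonlocal} and the limit $\eps\to0$}\label{sec_nonlocal}

We first estimate the linearization of \eqref{nonlocal} around $u$, uniformly in $\eps$. This is done for a general class of norms, since it will be applied twice.

\subsection{Frozen coefficients}
Let us check (A4) for the SKT system.

\begin{lemma}\label{lem_skt}
For $v\in[0,\infty)^n$, every eigenvalue of $M(v,\zeta)$ has real part at least
$\min_i\big(a_i(v)-\sum_jv_j|\partial_ja_i(v)|\big)$. In particular, {\rm(A4)} holds if each $a_i$ is concave and non-decreasing in every variable on $[0,\infty)^n$, as in \eqref{skt}.
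\end{lemma}

\begin{proof}
By continuity we may assume that all $v_j>0$. Conjugation with $\operatorname{diag}(v)$ turns $M$ into the matrix with entries $a_i\delta_{ij}+v_j\partial_ja_i\widehat V_{ij}$. Since $|\widehat V_{ij}|\leq1$, Gershgorin's theorem gives the bound. In the concave case, $a_i(v)-v\cdot\nabla a_i(v)\geq a_i(0)>0$.
\end{proof}

We use the Littlewood-Paley decomposition; see \cite{BCD}. Let $\varphi_0\in C_c^\infty(\{|\xi|<2\})$ be radial and equal to $1$ near $\{|\xi|\leq1\}$, and let $\varphi_k(\xi):=\varphi_0(2^{-k}\xi)-\varphi_0(2^{1-k}\xi)$ for $k\geq1$. Denote by $P_k$ the Fourier multiplier with symbol $\varphi_k$ and kernel $\check\varphi_k$, with $P_k=0$ for $k<0$. Put
\begin{align*}
S_k:=\sum_{l\leq k}P_l,\qquad h_k(y):=2^{kd}(1+2^k|y|)^{-d-2}.
\end{align*}
The principal part of the linearized equation is $\Delta\cA_t$, where
\begin{align*}
(\cA_tw)_i:=a_i(u(t))\,w_i+u_i(t)\,\nabla a_i(u(t))\cdot\cV_iw .
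\end{align*}
For $z=(t,x)$, let $\cA^z$ be the same operator with $u$ replaced by the constant $u(z)$. Its symbol is $M(u(z),\eps\xi)$. We define matrix-valued kernels $\Gamma_k^z(s,\cdot)$ on $\R^d$ by
\begin{align*}
\widehat{\Gamma_k^z}(s,\xi):=\varphi_k(\xi)\exp\big(-s|\xi|^2M(u(z),\eps\xi)\big).
\end{align*}
Then
\begin{align}\label{Gamma_eq}
\Gamma^z_k(0)*w=P_kw,\qquad \partial_s\Gamma_k^z(s)*w=\Delta\Gamma_k^z(s)*\cA^zw .
\end{align}

\begin{lemma}\label{lem_kernel}
For $z=(t,x)$, $0\leq s\leq T$ and fixed $j,l,m\geq0$,
\begin{align*}
(1+2^k|y|)\,\big|\partial_t^j\partial_s^l\nabla_y^m\Gamma_k^{z}(s,y)\big|\leq C\,2^{k(2l+m)}e^{-c4^ks}h_k(y).
\end{align*}
\end{lemma}

\begin{proof}
As $|\zeta|\to\infty$, $M(v,\zeta)$ tends to $\operatorname{diag}(a_i(v))$. Hence the matrices in (A4) lie in a compact set of matrices with spectrum in the open right half-plane. Therefore $|e^{-sM}|\leq Ce^{-2cs}$ for all of them and all $s\geq0$.

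Let $k\geq1$ and write $\xi=2^k\xi'$ with $\frac12\leq|\xi'|\leq2$. The functions $|\zeta|^{m}|\nabla^m\widehat V_{ij}(\zeta)|$ are bounded. So all derivatives of $|\xi'|^2M(u(z),\eps2^k\xi')$ in $(t,\xi')$ are bounded, uniformly in $\eps2^k>0$. By Duhamel's formula, every derivative in $(t,\xi')$ of $\exp(-4^ks|\xi'|^2M)$ is bounded by $e^{-2c4^ks}$ times a polynomial in $4^ks$, with a smaller $c$. Repeated integration by parts in $\xi'$ in the Fourier inversion formula gives the claim. For $k=0$ it suffices to note that all derivatives of the symbol are bounded for $s\leq T$ and $\eps\leq\frac12$.
\end{proof}

The next lemma is a frequency-localized form of the commutator estimate in \cite[Section 3.1]{CGL}. Here $f$ is a bounded function or a finite measure on $\Omega$.

\begin{lemma}\label{lem_comm}
Let $\operatorname{supp}\widehat\gamma\subset\operatorname{supp}\varphi_k$ and $(1+2^k|y|)|\gamma(y)|\leq h_k(y)$, with $\gamma$ in the Schwartz class. For $\beta\in C_b^\infty$ and $m\geq1$ we have, pointwise,
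\begin{align*}
|\gamma*(\beta f)-\beta\,(\gamma*f)|\leq C_m2^{-k}\|\beta\|_{C^{m+1}_b}\sum_{l\geq0}2^{-m|k-l|}\,h_k*|P_lf| .
\end{align*}
\end{lemma}

\begin{proof}
Insert $f=\sum_lP_lf$. For $|l-k|\leq3$ use $|\beta(x-y)-\beta(x)|\leq\|\nabla\beta\|_{L^\infty}|y|$. For $|l-k|\geq4$ put $j=\max(k,l)$. The Fourier supports show that $\gamma*P_lf=0$ and $\gamma*(S_{j-4}\beta\,P_lf)=0$. It remains to use $\|\beta-S_{j-4}\beta\|_{L^\infty}\leq C2^{-(m+1)j}\|\beta\|_{C_b^{m+1}}$ and $(m+1)j\geq k+m|k-l|$.
\end{proof}

\subsection{Uniform estimate for the linearized system}
Let $|\cdot|_E$ be a norm on $C_b(\Omega)$ and let $\omega_k>0$ be weights. We assume that, for some integer $m\geq1$,
\begin{align}\label{admissible}
|f|\leq|g|\ \Rightarrow\ |f|_E\leq|g|_E,\qquad |h*f|_E\leq\|h\|_{L^1(\R^d)}|f|_E,\qquad 2^{-m}\leq\frac{\omega_{k+1}}{\omega_k}\leq2^m .
\end{align}
Define
\begin{align*}
\|f\|_X:=\sup_{k\geq0}\omega_k^{-1}|P_kf|_E,\qquad \|f\|_{X_{-1}}:=\sup_{k\geq0}2^{-k}\omega_k^{-1}|P_kf|_E .
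\end{align*}
The constants in this subsection depend on $E$ and $(\omega_k)$ only through $m$. We have $\|\nabla f\|_{X_{-1}}\leq C\|f\|_X$. Lemma \ref{lem_comm}, with $m+1$ in place of $m$ and $\gamma$ a multiple of $\check\varphi_k$, gives
\begin{align}\label{mult}
\|\beta f\|_X\leq C\|\beta\|_{C_b^{m+2}}\|f\|_X .
\end{align}
Given $w$, $F$ and $G$, we define for $z=(t,x)$
\begin{align}\label{defect}
Z_k(t,x):=P_kw(t,x)-\int_0^t\Big[\Delta\Gamma_k^z(t-s)*\big((\cA_s-\cA^z)w(s)+F(s)\big)+\Gamma_k^z(t-s)*G(s)\Big](x)\,ds .
\end{align}
If $w$ solves
\begin{align}\label{linear}
\partial_tw=\Delta(\cA_tw+F)+G,\qquad w(0)=0,
\end{align}
then $Z_k=0$. This follows by differentiating $\Gamma_k^z(t-s)*w(s)$ in $s$ and using \eqref{Gamma_eq}. For the individual-based model, $Z_k$ will be the noise.

\begin{proposition}\label{prop_linear}
Let $t_*\leq T$ and $\sup_{t\leq t_*}\|w(t)\|_X<\infty$. Suppose that for $s<t_*$, $t\leq t_*$ and all $k$,
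\begin{align*}
\|F(s)\|_X\leq\delta,\qquad\|G(s)\|_{X_{-1}}\leq\delta+C_0\|w(s)\|_X,\qquad|Z_k(t)|_E\leq\delta\,\omega_k .
\end{align*}
Then $\sup_{t\leq t_*}\|w(t)\|_X\leq C\delta$, where $C$ depends on $C_0$ and $m$ but not on $t_*$ or $\delta$.
\end{proposition}

\begin{proof}
Each component of $(\cA_s-\cA^z)w$ is a sum of terms $(\beta(s,\cdot)-\beta(t,x))f$. Here $\beta\in C_b^\infty([0,T]\times\Omega)$ does not depend on $\eps$, and $f$ is one of the $w_j$ or $V_{ij}^\eps*w_j$, so that $\|f\|_X\leq\|w\|_X$. We treat $\beta(s,\cdot)-\beta(s,x)$ by Lemmas \ref{lem_kernel} and \ref{lem_comm}, and we use $|\beta(s,x)-\beta(t,x)|\leq C(t-s)$. This yields the pointwise bound
\begin{align*}
|P_kw(t)|\leq|Z_k(t)|&+C\int_0^te^{-c4^k(t-s)}\big(2^k+4^k(t-s)\big)\sum_f\sum_l2^{-(m+1)|k-l|}\,h_k*|P_lf(s)|\,ds\\
&+C\int_0^te^{-c4^k(t-s)}\sum_{|l-k|\leq1}h_k*\big(4^k|P_lF(s)|+|P_lG(s)|\big)\,ds .
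\end{align*}
The kernels on the right no longer depend on $z$, so we can take the norm $|\cdot|_E$ and divide by $\omega_k$. Since $(2^k+4^ks)e^{-c4^ks}\leq Cs^{-1/2}$ for $s\leq T$, we arrive at
\begin{align*}
\|w(t)\|_X\leq C\delta+C\int_0^t(t-s)^{-1/2}\|w(s)\|_X\,ds .
\end{align*}
Iterating this inequality once and applying Gr\"onwall's lemma finishes the proof.
\end{proof}

\subsection{The perturbation equation and the proof of Theorem \ref{thm_nonlocal}}
We first solve \eqref{nonlocal} for fixed $\eps$. Consider the closed set of non-negative $v\in C([0,T];C_b(\Omega))$ with $\|v_i(t)\|_{L^1}\leq e^{t\sup b_i}\|u_{0,i}\|_{L^1}$. For such $v$, all space derivatives of $a_i(\cV_iv)$ and $r_i(\cW_iv)$ are bounded, and $a_i(\cV_iv)$ is bounded away from zero. These bounds depend on $\eps$ but not on $v$. The linear scalar equations obtained by using these coefficients in \eqref{nonlocal} therefore have solutions in the same set, with bounds in every $C([0,T];C_b^m)$ which do not depend on $v$.

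The difference of two such solutions solves a linear equation whose source is at most $C_\eps\|v(t)-v'(t)\|_{L^\infty}$. By the maximum principle, the solution map is a contraction for the norm $\sup_te^{-\Lambda t}\|v(t)\|_{L^\infty}$ if $\Lambda$ is large. This gives existence and uniqueness of $u^\eps$. The bounds are uniform for $\eps$ away from $0$, so it remains to prove the error estimate for small $\eps$.

Write
\begin{align*}
\Phi_i(\mu):=a_i(\cV_i\mu)\mu_i,\qquad\Psi_i(\mu):=\nabla\cdot(\mu_i\nabla U_i)+r_i(\cW_i\mu)\mu_i .
\end{align*}
For a smooth reference state $\bar u$, and with $\bar v=\cV_i\bar u$ and $f=\cV_iw$, we have
\begin{align}\label{Phi}
\Phi_i(\bar u+w)-\Phi_i(\bar u)-(\cA_tw)_i
={}&\big[a_i(\bar v+f)-a_i(\bar v)\big]w_i+\bar u_i\int_0^1\big[\nabla a_i(\bar v+\rho f)-\nabla a_i(\bar v)\big]\cdot f\,d\rho\\
&+\big[a_i(\bar v)-a_i(u)\big]w_i+\big[\bar u_i\nabla a_i(\bar v)-u_i\nabla a_i(u)\big]\cdot f .\notag
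\end{align}
Likewise, with $\bar v=\cW_i\bar u$ and $f=\cW_iw$,
\begin{align}\label{Psi}
\Psi_i(\bar u+w)-\Psi_i(\bar u)=\nabla\cdot(w_i\nabla U_i)+r_i(\bar v)w_i+\big[r_i(\bar v+f)-r_i(\bar v)\big](\bar u_i+w_i).
\end{align}

Take $E=L^\infty$ and $\omega_k=2^{-k(m+1/2)}$. Then $X$ is the H\"older space $C_b^{m+1/2}$, which is an algebra on which composition with a smooth function is Lipschitz on bounded sets. The difference $w=u^\eps-u$ solves \eqref{linear} with
\begin{align*}
F_i=\Phi_i(u+w)-a_i(u)u_i-(\cA_tw)_i,\qquad G_i=\Psi_i(u+w)-\nabla\cdot(u_i\nabla U_i)-r_i(u)u_i .
\end{align*}
By Taylor's formula, $\cV_iu-u$ and $\cW_iu-u$ are $O(\eps^q)$ together with all their space derivatives. Thus \eqref{Phi} and \eqref{Psi} with $\bar u=u$ give, as long as $\|w\|_X\leq1$,
\begin{align*}
\|F\|_X\leq C\big(\eps^q+\|w\|_X^2\big),\qquad\|G\|_{X_{-1}}\leq C\big(\eps^q+\|w\|_X\big).
\end{align*}
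By Proposition \ref{prop_linear}, the continuous function $y(t):=\sup_{s\leq t}\|w(s)\|_X$ satisfies $y\leq C_1(\eps^q+y^2)$ as long as $y\leq1$, with some $C_1\geq1$. Since $y(0)=0$, we get $y(T)\leq2C_1\eps^q$ whenever $4C_1^2\eps^q<1$. \hfill\qedsymbol

\section{Limit $N\to\infty$ and the convergence of \eqref{ibm}}\label{sec_ibm}

In this section we apply Proposition \ref{prop_linear} to $w=\mu-u^\eps$. We introduce the norm, prove the nonlinear estimates, bound the noise, and conclude by a stopping argument. Throughout, $L\geq\log(1/\eps)$ and $\lambda\geq L$.

\subsection{A Besov-Morrey norm adapted to the noise}
Let $K\geq1$ be the integer with $2^{-K}\leq\eps<2^{1-K}$, so that $K\leq3L$. Define $\theta_j>0$ by
\begin{align*}
\theta_j^2:=2^{(j-K)/2}+\frac1L,\qquad0\leq j\leq K .
\end{align*}
These numbers satisfy
\begin{align}\label{theta}
1\leq\frac{\theta_{j+1}}{\theta_j}\leq2,\qquad1\leq\theta_K\leq C,\qquad\sum_{j=0}^K\theta_j^2\leq C .
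\end{align}
For $g\geq0$, let $[g]_j$ be the supremum of $|Q|^{-1}\int_Qg$ over all axis-parallel cubes $Q$ of side $2^{-j}$. With $\kappa:=d+2$ we set
\begin{align*}
|f|_E:=\max_{0\leq j\leq K}\theta_j^{-1}\big[|f|^2\big]_j^{1/2},\qquad
\omega_k:=\theta_{k\wedge K}\,2^{\kappa(k-K)_+},\qquad\omega_k':=\theta_{k\wedge K}\,2^{-2\kappa(k-K)_+}.
\end{align*}
From now on,
\begin{align*}
\|f\|_X:=\sup_k\frac{|P_kf|_E}{\omega_k},\qquad\|f\|_Y:=\sup_k\frac{|P_kf|_E}{\omega'_k}.
\end{align*}
Both norms satisfy \eqref{admissible} with $m=2\kappa$, and $\|f\|_X\leq\|f\|_Y$. The space $X$ contains the finite measures, and $Y$ is meant for their mollifications. Besov spaces built on Morrey norms go back to Kozono and Yamazaki \cite{KY}. What matters here is the profile $\theta$, which is used both for the size of the cube and for the frequency.

For $g\geq0$ we have the elementary bounds
\begin{align}\label{elem}
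[h_k*g]_j\leq C[g]_j,\qquad\|h_k*g\|_{L^\infty}\leq C[g]_k\leq C2^{d(k-K)_+}[g]_{k\wedge K}.
\end{align}
Since $P_k=(P_{k-1}+P_k+P_{k+1})P_k$, we have $|P_kf|^2\leq Ch_k*|P_kf|^2$. Together with \eqref{theta}, this gives
\begin{align}\label{bern}
\|P_kf\|_{L^\infty}\leq C2^{\frac d2(k-K)_+}\theta_{k\wedge K}|P_kf|_E,\qquad\|f\|_{L^\infty}\leq\sum_k\|P_kf\|_{L^\infty}\leq C\|f\|_Y .
\end{align}
For a Schwartz function $V$ and any $R>0$ we have $\|P_kV^\eps\|_{L^1(\R^d)}\leq C_R2^{-R(k-K)_+}$. Hence
\begin{align}\label{smoothing}
|P_k(V^\eps*w)|_E\leq C_R\,\theta_{k\wedge K}2^{-R(k-K)_+}\|w\|_X,\qquad\|V^\eps*w\|_Y\leq C\|w\|_X .
\end{align}

\begin{lemma}\label{lem_basic}
{\rm(i)} If $g\geq0$ and $[g]_j\leq\theta_j^2$ for all $j\leq k\wedge K$, then $|h_k*g|_E\leq C\omega_k$.

{\rm(ii)} For $j\leq k\leq K$ we have $\big[|f-S_kf|^2\big]_j\leq C\theta_j^2\|f\|_Y^2$.
\end{lemma}

\begin{proof}
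(i) By \eqref{elem}, $\|h_k*g\|_{L^\infty}\leq C\omega_k^2$. Moreover, $[h_k*g]_j\leq C\theta_j^2$ for all $j\leq K$. For $j\leq k$ this follows from \eqref{elem}. For $j>k$ it follows from the supremum bound, since then $\omega_k=\theta_k\leq\theta_j$. Multiplying the two bounds gives $[(h_k*g)^2]_j\leq C\omega_k^2\theta_j^2$.

(ii) Fix a Schwartz function $\chi$ with $|\chi|\geq1$ on the unit cube and $\operatorname{supp}\widehat\chi\subset\{|\xi|\leq\frac12\}$. Let $\chi_Q$ be its rescaling to a cube $Q$ of side $2^{-j}$. For $l>j$, the spectrum of $\chi_QP_lf$ lies in $\{2^{l-2}\leq|\xi|\leq2^{l+2}\}$. By Plancherel's theorem,
\begin{align*}
\int_Q|f-S_kf|^2\,dx\leq C\sum_{l>k}\|\chi_QP_lf\|_{L^2(\R^d)}^2\leq C|Q|\,\theta_j^2\sum_{l>k}|P_lf|_E^2 .
\end{align*}
By \eqref{theta}, the last sum is at most $C\|f\|_Y^2$.
\end{proof}

\subsection{Estimates for the nonlinear terms}
We need one estimate for products and one for compositions.

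\begin{lemma}\label{lem_product}
For $f\in Y$ and a bounded function or finite measure $w$, we have $\|fw\|_X\leq C\|f\|_Y\|w\|_X$.
\end{lemma}

\begin{proof}
Let $\|f\|_Y=\|w\|_X=1$. Following Bony's decomposition \cite{BCD}, we split $P_k(fw)=\sum_lP_k(fP_lw)$ into three parts. The terms with $|l-k|\leq3$ have $E$-norm at most $C\|f\|_{L^\infty}\omega_k\leq C\omega_k$.

The terms with $l\leq k-4$ add up to $\sum_{|l'-k|\leq2}P_k(P_{l'}f\,S_{k-4}w)$. By \eqref{bern} and \eqref{theta}, $\|S_{k-4}w\|_{L^\infty}\leq C2^{(\kappa+d/2)(k-K)_+}$. Also $|P_{l'}f|_E\leq C\omega_k'$. The product of these two bounds is at most $C\omega_k$.

The terms with $l\geq k+4$ are bounded pointwise, in total, by $Ch_k*g$, where
$g:=\sum_{|l-l'|\leq2}|P_{l'}f|\,|P_lw|$. By the Cauchy-Schwarz inequality and \eqref{theta},
\begin{align*}
[g]_j\leq C\theta_j^2\sum_l\omega_l'\omega_l\leq C\theta_j^2\qquad\text{for all }j\leq K .
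\end{align*}
Lemma \ref{lem_basic}(i) gives $|h_k*g|_E\leq C\omega_k$.
\end{proof}

\begin{lemma}\label{lem_comp}
Let $g\in C^\infty(\R^n)$, and let $\bar v$ range over a bounded subset of $C_b^\infty(\Omega;\R^n)$. Let $f=\cV_iw$ or $f=\cW_iw$, where $w$ is real and $\|w\|_X\leq1$. Then
\begin{align*}
\|g(\bar v+f)-g(\bar v)\|_Y\leq C\|w\|_X .
\end{align*}
\end{lemma}

\begin{proof}
Put $\delta=\|w\|_X$. Since $\|f\|_{L^\infty}\leq C$, we may assume that $g$ has compact support. Then
\begin{align*}
g(\bar v+f)-g(\bar v)=(2\pi)^{-n}\int_{\R^n}\widehat g(\zeta)\,e^{\mathrm{i}\zeta\cdot\bar v}\big(e^{\mathrm{i}\zeta\cdot f}-1\big)\,d\zeta .
\end{align*}
By \eqref{mult} for the norm $Y$ and the decay of $\widehat g$, it suffices to prove $\|H(f)\|_Y\leq C\delta$ for functions $H$ with $H(0)=0$ and $\|H\|_{C_b^{2\kappa}}\leq1$.

Let $k>K$. For $1\leq m\leq2\kappa$, summing \eqref{smoothing} and \eqref{bern} over the frequencies gives
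\begin{align*}
|\nabla^mf|_E+\|\nabla^mf\|_{L^\infty}\leq C2^{mK}\delta .
\end{align*}
By the chain rule, $|\nabla^{2\kappa}H(f)|_E\leq C2^{2\kappa K}\delta$. Hence $|P_kH(f)|_E\leq C2^{-2\kappa(k-K)}\delta\leq C\omega_k'\delta$.

Let $k\leq K$. We expand $H(f(x-y))$ to first order around the value $S_kf(x)$ and integrate against $\check\varphi_k(y)$. For $k\geq1$ the constant terms drop out. For $k=0$ the linear term drops out, and $|H(S_0f)|\leq C|P_0f|$. In both cases
\begin{align*}
|P_kH(f)|\leq C|P_kf|+C\,h_k*|f-S_kf|^2+C\int_{\R^d}|\check\varphi_k(y)|\,|S_kf(\cdot-y)-S_kf|^2\,dy .
\end{align*}
The first term has $E$-norm at most $C\theta_k\delta$. The second has $E$-norm at most $C\theta_k\delta^2$, by the two parts of Lemma \ref{lem_basic}. The same bound holds for the third, because $\|S_kf\|_{L^\infty}\leq C\delta$ and
\begin{align*}
|S_kf(\cdot-y)-S_kf|_E\leq|y|\,|\nabla S_kf|_E\leq C|y|\sum_{l\leq k}2^l\theta_l\,\delta\leq C2^k|y|\,\theta_k\delta .
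\end{align*}
Since $\omega_k'=\theta_k$, the lemma follows.
\end{proof}

Now let
\begin{align}\label{wFG}
w:=\mu-u^\eps,\qquad F:=\Phi(\mu)-\Phi(u^\eps)-\cA_tw,\qquad G:=\Psi(\mu)-\Psi(u^\eps).
\end{align}
We use \eqref{Phi} and \eqref{Psi} with $\bar u=u^\eps$. By Theorem \ref{thm_nonlocal}, $u^\eps$ is bounded in every $C_b^m$, and the two brackets in the second line of \eqref{Phi} are $O(\eps)$ in every $C^m_b$. Therefore \eqref{mult} and Lemmas \ref{lem_product} and \ref{lem_comp} give
\begin{align}\label{FG}
\|F\|_X\leq C\big(\eps+\|w\|_X\big)\|w\|_X,\qquad\|G\|_{X_{-1}}\leq C\|w\|_X\qquad\text{whenever }\|w\|_X\leq1 .
\end{align}

\subsection{Estimate of the noise}
Each $t\mapsto P_kw(t)$ is c\`adl\`ag in $C_b(\Omega)$. Moreover, $\|P_kw\|_{L^\infty}$ is at most $C2^{kd}$ times the total variation of $w$, and $2^{kd}/\omega_k\to0$. So $t\mapsto\|w(t)\|_X$ is almost surely bounded and c\`adl\`ag. For $0<\eta\leq1$ define the stopping time
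\begin{align*}
\tau:=\inf\{t\in[0,T]:\|w(t)\|_X>\eta\},\qquad\inf\emptyset:=\infty .
\end{align*}
Let $Z_k$ be given by \eqref{defect} and \eqref{wFG}. This subsection proves the following bound.

\begin{proposition}\label{prop_noise}
There is a constant $C$, independent of $\eta$, such that with probability at least $1-e^{-L}$
\begin{align*}
|Z_k(t)|_E\leq C\sqrt{L/\lambda}\;\omega_k\qquad\text{for all }k\geq0\text{ and }t\leq\tau\wedge T .
\end{align*}
\end{proposition}

\subsubsection{Martingale representation.}
For a smooth $\R^n$-valued function $\phi(s,y)$ with bounded derivatives, put
\begin{align*}
\cM_t(\phi):=\langle\mu(t),\phi(t)\rangle-\langle u_0,\phi(0)\rangle-\int_0^t\Big(\langle\mu,\partial_s\phi\rangle+\langle\Phi(\mu),\Delta\phi\rangle+\langle\Psi(\mu),\phi\rangle\Big)\,ds .
\end{align*}
This is defined path by path and is linear in $\phi$. By It\^o's formula, $\cM(\phi)$ is a local martingale which starts at $\langle\mu(0)-u_0,\phi(0)\rangle$. Its jumps are at most $\|\phi\|_{L^\infty}/N$, and its predictable quadratic variation is
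\begin{align}\label{QV}
\frac1N\sum_{i=1}^n\int_0^t\big\langle\mu_i,\ 2a_i(\cV_i\mu)|\nabla\phi_i|^2+(b_i+c_i)(\cW_i\mu)\,\phi_i^2\big\rangle\,ds .
\end{align}
Complex matrix-valued $\phi$ are treated row by row, with real and imaginary parts taken separately.

Let $\phi_k^{r,x}(s,y):=\Gamma_k^{(r,x)}(r-s,x-y)$ for $s\leq r\leq T$, periodized in $y$ if $\Omega=\T^d$. We subtract the weak form of \eqref{nonlocal} from the definition of $\cM_t$ and use \eqref{Gamma_eq}. The result is $Z_k(t,x)=\cM_t(\phi_k^{t,x})$. Cover $[0,T]$ by at most $1+4^kT$ intervals $I=[t_0,t_1]\subset[0,T]$ of length at most $4^{-k}$. By linearity,
\begin{align}\label{Zrep}
Z_k(t,x)=\cM_t(\phi_k^{t_1,x})-\int_t^{t_1}\cM_t(\partial_r\phi_k^{r,x})\,dr,\qquad t\in I .
\end{align}

Fix $k$ and $r$, and let $\psi^x$ stand for $\phi_k^{r,x}$ or for $4^{-k}\partial_r\phi_k^{r,x}$. Put
\begin{align*}
\ell:=2^{-(k\wedge K)},\qquad\varpi(y):=(1+|y|/\ell)^{-d-2},\qquad\sigma_k^2:=\frac{4^{kd}\ell^d}{N},
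\end{align*}
where $\varpi$ is also periodized if $\Omega=\T^d$. Lemma \ref{lem_kernel} gives
\begin{align}\label{psi}
|\psi^x(s,y)|+2^{-k}|\nabla\psi^x(s,y)|\leq Ce^{-c4^k(r-s)}\,2^{kd}\,\varpi(x-y).
\end{align}
For $s<\tau$, the estimates \eqref{bern} and \eqref{smoothing} show that $\|V^\eps*\mu(s)\|_{L^\infty}\leq C_V$ for every Schwartz function $V$. Hence the rates in \eqref{QV} are bounded by $C$. Taking a Gaussian for $V$, we also see that $\mu_i(s)(Q)\leq C|Q|$ for all cubes of side at least $2^{-K}$. Consequently
\begin{align}\label{mass}
\langle\mu_i(s),\varpi(x-\cdot)\rangle\leq C\ell^d\quad(s<\tau),\qquad\langle u_{0,i},\varpi(x-\cdot)\rangle\leq C\ell^d .
\end{align}

\subsubsection{Concentration on one cube.}
We use Bernstein's inequality in the following form \cite[Lemma 2.1]{vdG}. If a martingale $\mathcal N$ starts at $0$, has jumps at most $b$ in modulus and has predictable quadratic variation at most $v$, then
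\begin{align*}
\PP\Big(\sup_t|\mathcal N_t|>x\Big)\leq2\exp\Big(-\frac{x^2}{2(v+bx)}\Big).
\end{align*}
Hence $\|\sup_t|\mathcal N_t|\|_{L^p(\PP)}\leq C(\sqrt{pv}+pb)$ for $p\geq2$. The classical Bernstein inequality, for independent sums or for Poisson integrals, gives the same bound for $\cM_0(\phi)$, with $v=N^{-1}\sum_i\langle u_{0,i},\phi_i(0)^2\rangle$ and $b=2\|\phi\|_{L^\infty}/N$.

Let $p:=AL$, where the constant $A\geq5$ will be fixed below. Let $x_1,\dots,x_J\in\Omega$ be distinct points of a translate of the lattice $\ell\Z^d$, so that $\sum_\nu\varpi(x_\nu-y)\leq C$. For a unit vector $\xi\in\R^J$ consider $\phi=\sum_\nu\xi_\nu\psi^{x_\nu}$. By \eqref{psi} and the Cauchy-Schwarz inequality,
\begin{align*}
|\phi|\leq C2^{kd},\qquad|\phi|^2+4^{-k}|\nabla\phi|^2\leq Ce^{-2c4^k(r-s)}\,4^{kd}\sum_\nu\xi_\nu^2\,\varpi(x_\nu-y).
\end{align*}
By \eqref{QV} and \eqref{mass}, up to time $r\wedge\tau$ we may take $v=C\sigma_k^2$ and $b=C2^{kd}/N\leq C\sigma_k\lambda^{-1/2}$. Since $\lambda\geq L$,
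\begin{align*}
\Big\|\sup_{t\leq r\wedge\tau}\Big|\sum_\nu\xi_\nu\cM_t(\psi^{x_\nu})\Big|\Big\|_{L^p(\PP)}\leq C_A\sigma_k\sqrt L .
\end{align*}
The unit sphere of $\R^J$ has a $\frac12$-net with at most $5^J$ points. The norm of a vector is at most twice its largest scalar product with a point of this net. For $J\leq p$, the maximum over the net costs a factor $5^{J/p}\leq5$ in $L^p(\PP)$. For larger $J$ we split the points into groups of size at most $p$ and use the triangle inequality in $L^{p/2}(\PP)$. In all cases
\begin{align}\label{lattice}
\Big\|\sup_{t\leq r\wedge\tau}\frac1J\sum_{\nu=1}^J|\cM_t(\psi^{x_\nu})|^2\Big\|_{L^{p/2}(\PP)}\leq C_A\sigma_k^2\Big(1+\frac LJ\Big).
\end{align}

Let $Q$ be a dyadic cube of side $2^{-j}$, $0\leq j\leq K$. The mean over $Q$ is an average of means over translated lattices with $J=2^{d((k\wedge K)-j)_+}$ points. Since $\sigma_k^2\leq C\lambda^{-1}2^{d((k\wedge K)-K)}4^{d(k-K)_+}$, we have
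\begin{align}\label{sigma}
\sigma_k^2\Big(1+\frac LJ\Big)\leq\frac C\lambda\,4^{d(k-K)_+}\Big(2^{d((k\wedge K)-K)}+L\,2^{d((k\wedge j)-K)}\Big)\leq C\,\frac L\lambda\,\theta_j^2\,\omega_k^2\,16^{-(k-K)_+}.
\end{align}
In the last step we used $L\theta_j^2\geq1$ for the first term, and $2^{d((k\wedge j)-K)}\leq\theta^2_{k\wedge K}\theta_j^2$ for the second. Define, with $\sup\emptyset=0$,
\begin{align*}
\Xi_{k,I,Q}:=\frac{\lambda}{L\,\theta_j^2\,\omega_k^2}\ \sup_{t\in I,\,t\leq\tau}\ \frac1{|Q|}\int_Q|Z_k(t,x)|^2\,dx .
\end{align*}
By \eqref{Zrep}, \eqref{lattice}, \eqref{sigma} and Minkowski's inequality, $\|\Xi_{k,I,Q}\|_{L^{p/2}(\PP)}\leq C_A16^{-(k-K)_+}$. We may take $C_A\geq1$. Markov's inequality gives
\begin{align}\label{tail}
\PP\big(\Xi_{k,I,Q}>e^2C_A\big)\leq e^{-p}\,4^{-p(k-K)_+}.
\end{align}

\subsubsection{Summation over cubes, times and frequencies.}
Let $R:=e^{p/(d+1)}$. At most $CR^d2^{Kd}$ of the dyadic cubes meet $\{|x|\leq R\}$, and on $\T^d$ this bound counts all cubes. The sum of \eqref{tail} over these cubes, over $I$ and over $k$ is at most $CR^d2^{K(d+2)}e^{-p}$.

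On $\R^d$ we treat the remaining cubes with second moments. It\^o's formula for $(1+|y|^2)^{1/2}$ and Gr\"onwall's lemma give $\EE\langle\mu_i(s\wedge\tau),1+|y|\rangle\leq C$ for $s\leq T$. Moreover, $\int|x|\varpi(x-y)\,dx\leq C\ell^d(1+|y|)$. So Doob's inequality, \eqref{QV}, \eqref{psi} and \eqref{Zrep} imply
\begin{align*}
\int_{\R^d}|x|\ \EE\sup_{t\in I,\,t\leq\tau}|Z_k(t,x)|^2\,dx\leq C\sigma_k^2 .
\end{align*}
By \eqref{sigma}, the sum of $\EE\,\Xi_{k,I,Q}$ over the cubes of side $2^{-j}$ contained in $\{|x|>R\}$ is at most $CR^{-1}2^{jd}16^{-(k-K)_+}$. Summing over $j$, $I$ and $k$ gives $CR^{-1}2^{K(d+2)}$. Altogether,
\begin{align*}
\PP\Big(\sup_{k,I,Q}\Xi_{k,I,Q}>e^2C_A\Big)\leq C\,2^{K(d+2)}e^{-AL/(d+1)},
\end{align*}
where $C$ does not depend on $A$. Since $K\leq3L$ and $L\geq\log2$, we can fix $A$ so that the right-hand side is at most $e^{-L}$. Every cube of side $2^{-j}$ is covered by $2^d$ dyadic cubes of the same side, and Proposition \ref{prop_noise} follows. \hfill\qedsymbol

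\subsection{Proof of Theorem \ref{thm_ibm}}
We work on the event of Proposition \ref{prop_noise} and put $y:=\sup_{t\leq\tau\wedge T}\|w(t)\|_X<\infty$. We apply Proposition \ref{prop_linear} path by path, with $t_*=\tau\wedge T$. It requires \eqref{FG} only for $s<t_*$, so a jump at time $\tau$ does no harm. We obtain
\begin{align*}
y\leq C_2\sqrt{L/\lambda}+C_2(\eps+\eta)\,y ,
\end{align*}
with $C_2\geq1$ independent of $\eta$. Choose $\eta=\eps_0=1/(4C_2)$ and $C^*=(4C_2/\eta)^2$. Under \eqref{regime} we get $y\leq2C_2\sqrt{L/\lambda}\leq\eta/2$. If $\tau\leq T$, right-continuity would give $y\geq\eta$. Hence $\tau=\infty$ and
\begin{align}\label{main}
\sup_{t\leq T}\|\mu(t)-u^\eps(t)\|_X\leq C\sqrt{L/\lambda}.
\end{align}

Now \eqref{rate_sup} follows from \eqref{main}, \eqref{bern}, \eqref{smoothing} and Theorem \ref{thm_nonlocal}. Lemma \ref{lem_basic}(ii) with $j=k=0$ and \eqref{bern} show that $\|f\|_{L^2(Q)}\leq C\theta_0\|f\|_Y$ for unit cubes $Q$. Since $L\theta_0^2\leq1+\sqrt\eps L$, this gives \eqref{rate_L2}.

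Finally, if $N\eps^d\geq C^*\log N\geq1$, then $\log(1/\eps)\leq\log N$, so $L=\log(1/\eps)$ is admissible. Let $V$ be a smooth probability density with compact support. By \eqref{rate_sup}, the mass of $\mu$ on compact sets is bounded, so $|\langle\mu-V^\eps*\mu,\phi\rangle|\leq C_\phi\eps$. The last statement of the theorem then follows from \eqref{rate_L2}. \hfill\qedsymbol

\begin{corollary}\label{cor_chaos}
Let {\rm(A1)--(A4)} hold with $b_i=c_i=0$, and start \eqref{ibm} from independent points. For an individual $\alpha$ of species $i$, let
\begin{align*}
d\widehat X^\alpha_t=-\nabla U_i(\widehat X_t^\alpha)\,dt+\sqrt{2a_i\big(u(t,\widehat X_t^\alpha)\big)}\,dB_t^\alpha,\qquad\widehat X_0^\alpha=X_0^\alpha .
\end{align*}
These processes are independent, and
\begin{align*}
\EE\Big[1\wedge\sup_{t\leq T}|X_t^\alpha-\widehat X_t^\alpha|^2\Big]\leq C\Big(\eps^{2q}+\frac{\log(1/\eps)}{N\eps^d}\Big).
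\end{align*}
\end{corollary}

\begin{proof}
Take $L=4\log(1/\eps)$. If \eqref{regime} fails, the bound is trivial. Otherwise let $\tau'$ be the first time at which $\|\cV_i\mu-u\|_{L^\infty}$ exceeds $\delta:=C(\eps^q+\sqrt{L/\lambda})$. For large $C$, Theorem \ref{thm_ibm} gives $\PP(\tau'<T)\leq\eps^4$. Before $\tau'$, the coefficients of the two equations differ by at most $C\delta+C|X_t^\alpha-\widehat X_t^\alpha|$. Doob's inequality and Gr\"onwall's lemma give $\EE\sup_{t\leq\tau'\wedge T}|X^\alpha_t-\widehat X^\alpha_t|^2\leq C\delta^2$.
\end{proof}

\section{Failure of the limit for $N\eps^d\leq c_*\log N$}\label{sec_sharp}

We now prove Theorem \ref{thm_sharp}. It is known that a linearly stable constant state need not minimize a mean-field free energy; see Chayes and Panferov \cite{CP}. We build an explicit kernel with this property, modelled on the mean-field Potts model. We then use the entropy production bound of Guo, Papanicolaou and Varadhan \cite{GPV} and the perturbation argument of Holley and Stroock \cite{HS} to show that the particles leave the constant state.

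\subsection{The model}
Let $\chi\in C_c^\infty(\{|x|<\frac14\})$ be an even probability density and let $e_1$ be the first unit vector. We take all kernels equal to
\begin{align*}
V(x):=\frac19\sum_{0<|j|<10}\Big(1-\frac{|j|}{10}\Big)(\chi*\chi)(x-je_1).
\end{align*}
This is an even probability density supported in $\{|x|<10\}$, with $V(e_1)>0$ and
\begin{align}\label{gap}
V(x)=0\qquad\text{if }\operatorname{dist}(x_1,10\Z)\leq\tfrac12 .
\end{align}
Its Fourier transform is $\widehat V(\zeta)=\frac19\widehat\chi(\zeta)^2(\mathcal F(\zeta_1)-1)$, where $\mathcal F\geq0$ is a Fej\'er kernel. Thus $\widehat V\geq-\frac19$. The rates are
\begin{align*}
a_1(v)=e^{8v_1},\qquad a_2=1,\qquad b_1=b_2=c_1=0,\qquad c_2(v)=g(v_1),\qquad g(s):=\frac{(s-1)^2}{1+(s-1)^2}.
\end{align*}
Then $u\equiv(1,1)$ solves \eqref{local}, and $M(u,\zeta)=\operatorname{diag}\big(e^8(1+8\widehat V(\zeta)),1\big)$. So (A1)--(A4) hold.

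The first species does not feel the second. Write $\varrho:=V^\eps*\mu_1$ and, with $V^\eps$ periodized,
\begin{align*}
H(x^1,\dots,x^N):=\frac8N\sum_{\alpha<\beta}V^\eps(x^\alpha-x^\beta).
\end{align*}
In the regime of the theorem $\eps\to0$, so $V^\eps(0)=0$ for large $N$. Then $e^{8\varrho(x^\alpha)-H}$ does not depend on $x^\alpha$. Therefore the generator $\sum_\alpha e^{8\varrho(x^\alpha)}\Delta_\alpha$ of the first species is symmetric with respect to the probability measure $\pi=e^{-H}dx/\int e^{-H}dx$.

Let $f_t$ be the density with respect to $\pi$ of the law of the first species at time $t$. It is smooth and positive. Since $H\geq0$, we have $\int f_0\log f_0\,d\pi\leq\int H\,dx\leq4N$. The entropy is non-negative and decreases at the rate $4\sum_\alpha\int e^{8\varrho(x^\alpha)}|\nabla_\alpha\sqrt{f_t}|^2d\pi$. As $\varrho\geq0$,
\begin{align}\label{entropy}
\int_0^T\sum_{\alpha=1}^N\int|\nabla_\alpha\sqrt{f_t}|^2\,d\pi\,dt\leq N .
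\end{align}

\subsection{Flat configurations are unlikely in local equilibrium}
Let $R\geq30$ be a multiple of $10$, to be fixed in terms of $d$ and $V$. Let $Q$ be a cube of side $R\eps$, and let $Q^s$ be the set of points at distance at most $s\eps$ from $Q$. We consider the set of configurations
\begin{align*}
B_Q:=\big\{|\varrho-1|\leq\tfrac1{10}\ \text{on }Q^{11}\big\}.
\end{align*}
Choose $v_0>0$ and $0<\rho<1$ such that $V\geq v_0$ on the ball $B(e_1,2\rho)$. Then
\begin{align}\label{lower}
\varrho(x+\eps e_1)\geq v_0\,\eps^{-d}\mu_1\big(B(y,\rho\eps)\big)\qquad\text{for }x\in B(y,\rho\eps).
\end{align}

\begin{lemma}\label{lem_flat}
If $R$ is large enough, $\lambda\geq1$ and $\eps$ is small, then
\begin{align*}
\int_{B_Q}f_t\,d\pi\leq\frac12+C\eps^2e^{C\lambda}\sum_{\alpha=1}^N\int\mathbf 1_{\{x^\alpha\in Q\}}|\nabla_\alpha\sqrt{f_t}|^2\,d\pi ,
\end{align*}
where $C$ depends only on $d$, $V$ and $R$.
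\end{lemma}

\begin{proof}
On $B_Q$, \eqref{lower} shows that the $\mu_1$-mass within distance $10\eps$ of $\partial Q$ is at most $C'R^{d-1}\eps^d$, where $C'$ does not depend on $R$. This mass bounds $|\mu_1(Q)-\int_Q\varrho\,dx|$. So for large $R$, the number $m$ of particles in $Q$ satisfies
\begin{align}\label{number}
\tfrac12\lambda R^d\leq m\leq2\lambda R^d\qquad\text{on }B_Q .
\end{align}

Condition $\pi$ on the labels of the particles in $Q$ and on the positions of all other particles. The conditional law $\nu$ has a density proportional to $e^{-H_Q}$ with respect to the uniform probability measure on the $m$-fold product of $Q$. Here $H_Q$ is the part of $H$ coming from pairs with at least one member in $Q$. We only need to consider conditionings which are compatible with $B_Q$. For these, \eqref{number} holds, and the outer particles contribute at most $\frac{11}{10}$ to $\varrho$ on $Q$. Hence, for all positions of the inner particles,
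\begin{align}\label{osc}
0\leq H_Q\leq4\|V\|_{L^\infty}\frac{m^2}{\lambda}+9m\leq C\lambda .
\end{align}

On $B_Q$ we have $H_Q\geq4\sum_{x^\alpha\in Q}\varrho(x^\alpha)\geq3.6\,m$. On the other hand, choose coordinates with $Q=[0,R\eps]^d$ and consider the stripes
\begin{align*}
S:=\big\{x\in[10\eps,(R-10)\eps]^d:\ x_1/\eps\in[0,\tfrac12]+10\Z\big\}.
\end{align*}
By \eqref{gap} and the size of the support of $V$, we have $H_Q=0$ when all $m$ particles lie in $S$. Since $\log20<3$, we have $|S|/|Q|=\frac1{20}(1-20/R)^d\geq e^{-3.1}$ for large $R$. Therefore
\begin{align*}
\nu(B_Q)\leq e^{-3.6m}\,e^{3.1m}\leq\tfrac14 .
\end{align*}

The uniform measure on a product of intervals of length $R\eps$ satisfies the Poincar\'e inequality with constant $(R\eps)^2$. By \eqref{osc}, $\nu$ satisfies it with constant $(R\eps)^2e^{C\lambda}$. With $\psi=\sqrt{f_t}$ we get
\begin{align*}
\int_{B_Q}\psi^2d\nu\leq2\nu(B_Q)\Big(\int\psi\,d\nu\Big)^2+2\operatorname{Var}_\nu(\psi)\leq\frac12\int\psi^2d\nu+C\eps^2e^{C\lambda}\sum_{x^\alpha\in Q}\int|\nabla_\alpha\psi|^2d\nu .
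\end{align*}
Integration over the conditioning proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm_sharp}}
Let $Q_x$ be the cube of side $R\eps$ centered at $x$. We integrate Lemma \ref{lem_flat} over $x\in\T^d$ and $t\leq T$ and use \eqref{entropy}. This gives
\begin{align*}
\int_0^T\int_{\T^d}\int_{B_{Q_x}}f_t\,d\pi\,dx\,dt\leq\frac T2+C\eps^2e^{C\lambda}(R\eps)^dN\leq\frac T2+C\lambda e^{C\lambda}\Big(\frac\lambda N\Big)^{2/d}.
\end{align*}
If $\lambda\leq c_*\log N$ with $Cc_*<2/d$, the last term tends to $0$.

Next we claim that
\begin{align}\label{bump}
\int_{Q^{24}}g(\varrho)\,dx\geq c\,\eps^d\qquad\text{outside }B_Q .
\end{align}
Let $x_0\in Q^{11}$ satisfy $|\varrho(x_0)-1|>\frac1{10}$. If $\mu_1(B(y,\rho\eps))\geq2\eps^d/v_0$ for some $y\in B(x_0,11\eps)$, then by \eqref{lower} we have $\varrho\geq2$ on a ball of radius $\rho\eps$ inside $Q^{24}$. Otherwise $\mu_1(B(x_0,11\eps))\leq C\eps^d$. Then $|\nabla\varrho|\leq C/\eps$ on $B(x_0,\eps)$, and $|\varrho-1|\geq\frac1{20}$ on $B(x_0,c\eps)$. In both cases \eqref{bump} holds. Averaging it over the center of $Q$ and over time, we conclude that
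\begin{align*}
\liminf_{N\to\infty}\ \EE\int_0^T\int_{\T^d}g(\varrho(t,x))\,dx\,dt\geq cT .
\end{align*}

An individual of the second species follows a Brownian path $Y_t$ which is independent of the first species and uniformly distributed at each time. It is killed at the rate $g(\varrho(t,Y_t))\leq1$. Since $e^{-s}\leq1-e^{-T}s$ for $0\leq s\leq T$,
\begin{align*}
\EE\,\langle\mu_2(T),1\rangle=\EE\exp\Big(-\int_0^Tg(\varrho(t,Y_t))\,dt\Big)\leq1-e^{-T}\,\EE\int_0^T\int_{\T^d}g(\varrho(t,x))\,dx\,dt .
\end{align*}
Thus $\limsup_{N\to\infty}\EE\,\langle\mu_2(T),1\rangle\leq1-cTe^{-T}<1$. \hfill\qedsymbol

\end{document}
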